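# The Sample Cost of Avoiding Projections in Stochastic Convex and Submodular Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth stochastic optimization when the feasible set is available only through linear minimization. For convex minimization, and for monotone DR-submodular maximization with factor $1-1/e$, we determine the minimax error attainable with $T$ stochastic gradients and $Q$ linear minimizations in every $\ell_p$ norm, $1\le p\le2$. The two problems have the same rate. Accuracy $\epsilon$ requires
$$T\gtrsim\epsilon^{-2},\qquad Q\gtrsim\epsilon^{-1},\qquad(\epsilon^3T)^{2-p}(\epsilon Q)^{4(p-1)}\gtrsim1,$$
and these conditions suffice, up to logarithms when $p=1$. The lower bound holds for all randomized methods, in polynomial dimension. In particular, for every $p<2$, a method that uses the optimal number of linear minimizations needs $\Omega(\epsilon^{-3})$ samples. For $\ell_1^n$ we prove a sharper result. The sample complexity is $\Theta(\epsilon^{-3}\log n)$, even with bounded noise and $n^{\Omega(1)}$ linear minimizations, whereas proximal methods need only $\tilde O(\epsilon^{-2})$ samples. The $T^{-1/3}$ rates of Mokhtari, Hassani and Karbasi are therefore optimal among projection-free methods in this geometry.

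## 1 Introduction

Many problems in learning and decision making call for optimizing an expectation
$$F(x)=\mathbb E_z[\tilde F(x,z)]\qquad\text{over a compact convex set }\mathcal C\subset\mathbb R^n, \tag{1}$$
using only noisy gradients. Two cases admit global guarantees: minimizing a convex $F$, and maximizing a monotone DR-submodular $F$ up to the factor $1-1/e$. When projecting onto $\mathcal C$ is expensive, conditional gradient methods use a linear minimization oracle (LMO) instead.

Mokhtari, Hassani and Karbasi (2018) solved both problems to accuracy $\epsilon$ with $O(\epsilon^{-3})$ samples and no projections. They assumed only a smooth mean and bounded gradient variance. Proximal methods need $O(\epsilon^{-2})$ samples. Is the extra factor $1/\epsilon$ a defect of the algorithms, or a cost of the oracle?

For convex problems in the Euclidean norm the factor can be removed (Lan and Zhou, 2016). However, conditional gradient methods are often applied to subsets of the simplex, to nuclear norm balls, and to multilinear extensions of set functions. In these settings smoothness is naturally measured in an $\ell_1$-type norm, and noise in its dual. Converting to the Euclidean norm costs powers of $n$. We show that the extra factor is then a cost of the oracle, and we compute this cost for every norm between $\ell_1$ and $\ell_2$. Our contributions are as follows.

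(i) For *convex minimization* and *monotone DR-submodular maximization* in $\ell_p$, we give a projection-free method whose error is an explicit function of the two budgets $T$ and $Q$.

(ii) We prove a *matching lower bound* for both problems. Within this range of norms, the optimal sample count and the optimal LMO count are compatible only at $p=2$. With equal budgets, the rate $T^{-1/2}$ is attainable exactly when $p\ge6/5$.

(iii) In $\ell_1$ we find the sample complexity *up to a universal constant*, even for *bounded noise*. No LMO budget up to a fixed power of $n$ improves on the plain mini-batch methods.

Section 2 reviews earlier work. Section 3 sets up the model and analyzes the method for convex problems (Theorem 3). Section 4 applies it to submodular problems (Theorem 4). Section 5 states the lower bounds (Theorems 5 and 7), and Section 6 concludes. The proofs are in the appendices.

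**Notation.** Fix $p\in[1,2]$ with conjugate exponent $p^*$. We write $\|\cdot\|=\|\cdot\|_p$, $\|\cdot\|_*=\|\cdot\|_{p^*}$, and
$$\theta=2/p^*=2-2/p\in[0,1].$$
The symbols $c_0$ and $C_0$ denote positive universal constants.

## 2 Related Work

**Convex minimization.** Stochastic mirror descent and its accelerated form attain the rate $T^{-1/2}$ in $\ell_p$, up to a logarithm at $p=1$ (Nemirovski et al., 2009; Lan, 2012). Mini-batch Frank–Wolfe needs $O(\epsilon^{-3})$ samples (Hazan and Luo, 2016), and Mokhtari et al. (2018) obtained this order without batches. Conditional gradient sliding needs $O(\epsilon^{-2})$ samples and $O(\epsilon^{-1})$ LMO calls in the Euclidean norm (Lan and Zhou, 2016). Variance reduction also gives $O(\epsilon^{-2})$ samples, but requires smooth sample functions (Yurtsever et al., 2019; Zhang et al., 2020).

**Submodular maximization.** Stochastic continuous greedy reaches $(1-1/e)\mathrm{OPT}-\epsilon$ with $O(\epsilon^{-3})$ samples (Mokhtari et al., 2018). The count drops to $O(\epsilon^{-2})$ with smooth sample functions (Hassani et al., 2020) or with projections (Zhang et al., 2022).

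**Lower bounds.** The classical bounds concern one resource at a time: $\Omega(\epsilon^{-2})$ samples (Agarwal et al., 2012) and $\Omega(\epsilon^{-1})$ LMO calls (Jaggi, 2013; Lan, 2013). Recent work treats LMO counts on strongly convex sets (Grimmer and Liu, 2026; Pokutta, 2026) and Euclidean adversarial regret (Aggarwal, 2026; Sinha, 2026; Weibel et al., 2026). Hazan and Koren (2016) showed that optimization oracles are weak for adversarial online learning. We know of no earlier result showing that an LMO raises the sample complexity of (1).

| Reference | Problem | Norm | Samples | LMO calls |
|---|---|---|---|---|
| Mokhtari et al. (2018) | both | $\ell_2$ | $O(\epsilon^{-3})$ | $O(\epsilon^{-3})$ |
| Lan and Zhou (2016) | convex | $\ell_2$ | $O(\epsilon^{-2})$ | $O(\epsilon^{-1})$ |
| This paper | both | $1<p<2$ | $\Theta(\epsilon^{-3})$ | $\Theta(\epsilon^{-1})$ |
| This paper | both | $1<p\le2$ | $\Theta(\epsilon^{-2})$ | $\Theta(\epsilon^{-(p^*+2)/4})$ |
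| This paper | both | $\ell_1$ | $\Theta(\epsilon^{-3}\log n)$ | from $C_0\epsilon^{-1}$ to $n^{c_0}$ |

*Table 1: Projection-free guarantees under bounded variance.*

**Techniques.** Our method combines the extragradient step of mirror prox (Nemirovski, 2004) with sliding. Pairing a squared-norm proximal step with a separate mirror update follows Contreras et al. (2024). Our averaging scheme for convex problems is that of Cutkosky (2019).

The lower bounds borrow the sparsity penalty of Jaggi (2013), the hidden optimum of Vondrák (2013), and the layering of Li et al. (2020). They also use the Bernoulli masking of Arjevani et al. (2023) and the transcript counting of Dwork et al. (2015). The new ingredients are a polytope whose LMO reveals its vertices in a prescribed order, and a bounded noise that hides each layer from the LMO.

## 3 Stochastic Convex Minimization

### 3.1 Oracle Model

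The function $F$ is defined on a convex set $\mathcal X$. Gradients may be queried in a convex set $\mathcal P$ with $\mathcal C\subseteq\mathcal P\subseteq\mathcal X$.

**Assumption 1.** Every $x\in\mathcal C$ satisfies $\|x\|\le D$.

**Assumption 2.** $\|\nabla F(x)-\nabla F(y)\|_*\le L\|x-y\|$ for all $x,y\in\mathcal X$.

**Assumption 3.** A query at $x\in\mathcal P$ returns a vector $G(x,z)$, with a fresh independent $z$, such that $\mathbb E\,G(x,z)=\nabla F(x)$ and $\mathbb E\|G(x,z)-\nabla F(x)\|_*^2\le\sigma^2$.

These are the $\ell_p$ versions of the assumptions of Mokhtari et al. (2018). No regularity of $G$ in $x$ is assumed.

A *$(T,Q)$-method* is given $\mathcal X,\mathcal P,L,\sigma,D$. It makes at most $T$ gradient queries and at most $Q$ calls to a fixed map $\mathrm{LMO}(c)\in\arg\min_{v\in\mathcal C}\langle c,v\rangle$. It must return a point $\hat x\in\mathcal C$. It may use arbitrary directions $c$, randomization, and unlimited computation. For convex $F$ its *error* is $\mathbb EF(\hat x)-\min_{\mathcal C}F$.

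The rates are expressed through
$$\zeta=\frac{\sigma}{LD\sqrt T},\qquad \Xi=\zeta+\frac1Q+\Big(\frac{\zeta^{1-\theta}}{Q^{\theta}}\Big)^{2/(3-\theta)}. \tag{2}$$
The first two terms of $\Xi$ are the classical ones. The third couples the two budgets.

### 3.2 Extragradient Conditional Gradient Method

Let $q=\max\{2,\min\{p^*,\ln n\}\}$, $\kappa=e^2(q-1)$, and $\Psi(y)=\frac12\|y\|_q^2$. Thus $\kappa=O(\min\{p^*,\ln 2n\})$. We have $\|y\|_*\le\|y\|_q\le e\|y\|_*$, and $\Psi$ is $(q-1)$-smooth in $\|\cdot\|_q$ (Ball et al., 1994). Hence
$$\tfrac12\|y\|_*^2\le\Psi(y),\qquad\Psi(y+w)\le\Psi(y)+\langle\nabla\Psi(y),w\rangle+\tfrac\kappa2\|w\|_*^2. \tag{3}$$
By induction, independent centered vectors satisfy
$$\mathbb E\Big\|\sum_i\xi_i\Big\|_*^2\le\kappa\sum_i\mathbb E\|\xi_i\|_*^2. \tag{4}$$

Let $J(x)$ be a vector with $\langle J(x),x\rangle=\|x\|^2$ and $\|J(x)\|_*=\|x\|$. One initial LMO call gives a point $y_0\in\mathcal C$. The inner routine runs Frank–Wolfe on $\langle c,y\rangle+\frac\beta2\|y-u\|^2$, where the center $u$ need not be feasible.

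**Algorithm 1: $\mathrm{Inner}(c,u)$.** For $k=1,\dots,K$, with $\gamma_k=2/(k+1)$:

1. Set $w^k=\beta J(y_{k-1}-u)$.
2. Set $y_k=(1-\gamma_k)y_{k-1}+\gamma_k\,\mathrm{LMO}(c+w^k)$.

Return $v=y_K$ and $w=\sum_k\alpha_kw^k$, where $\alpha_k=2k/(K(K+1))$.

The outer routine acts on vector fields $c_t:\mathcal C\to\mathbb R^n$, where $c_t$ is determined by $v_1,\dots,v_{t-1}$.

**Algorithm 2.** Set $Y_0=0$. For $t=1,\dots,N$:

1. Set $u_t=\nabla\Psi(Y_{t-1})/(4\kappa\beta)$ and $(\hat v_t,\hat w_t)=\mathrm{Inner}(0,u_t)$.
2. Compute an estimate $\hat c_t$ of $c_t(\hat v_t)$, and set $(v_t,w_t)=\mathrm{Inner}(\hat c_t,u_t)$.
3. Compute a fresh estimate $\tilde c_t$ of $c_t(v_t)$, and set $Y_t=Y_{t-1}+w_t+\hat c_t-\tilde c_t$.

For convex minimization, set $x_0=y_0$ and $x_t=(1-\gamma_t)x_{t-1}+\gamma_tv_t$, and use
$$c_t(v)=\frac{2t}{N(N+1)}\nabla F\big((1-\gamma_t)x_{t-1}+\gamma_tv\big). \tag{5}$$
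Each estimate averages $b$ stochastic gradients. The output is $x_N$.

### 3.3 Convergence Analysis

We first measure the quality of the inner routine.

**Lemma 1.** *Let $\eta=264D^2K^{-\theta}$. The output of $\mathrm{Inner}(c,u)$ satisfies, for all $x\in\mathcal C$,*
$$\langle c,v-x\rangle+\frac\beta2\|v-u\|^2+\frac{\|w\|_*^2}{4\beta}\le\langle w,x-u\rangle+\beta\eta. \tag{6}$$

*Proof.* See Appendix A.

The exponent $\theta$ enters the upper bound only here. The next lemma turns (6) into a regret bound.

**Lemma 2.** *Suppose each $c_t$ is $\Lambda$-Lipschitz from $\|\cdot\|$ to $\|\cdot\|_*$, and $\beta\ge10\Lambda$. Suppose the estimates are conditionally unbiased, with mean squared error at most $\nu^2$ in $\|\cdot\|_*$. Then, for each fixed $x\in\mathcal C$,*
$$\mathbb E\sum_{t=1}^N\langle c_t(v_t),v_t-x\rangle\le2\kappa\beta D^2+2N\beta\eta+\frac{8N\nu^2}{\beta}. \tag{7}$$

*Proof.* See Appendix B.

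**Theorem 3.** *Let $F$ be convex and let Assumptions 1–3 hold. Suppose $T,Q\ge3$ and $\sigma\ge LD/\sqrt T$. With suitable $N,K,b,\beta$, Algorithm 2 with the fields (5) is a $(T,Q)$-method with error at most $C_0\kappa LD^2\,\Xi$.*

*Proof.* See Appendix C.

The condition on $\sigma$ excludes only nearly noiseless problems. If $\mathcal C$ is known explicitly, the inner problem can be solved exactly. Its minimizer and optimality condition give (6) with $\eta=0$, and the same proof yields error $O(\kappa\sigma D/\sqrt T)$. This is the proximal benchmark.

## 4 Stochastic Continuous Submodular Maximization

### 4.1 Preliminaries

Now let $\mathcal X$ be a box $\prod_i[0,\bar u_i]$, and let $0\in\mathcal P$. A differentiable $F:\mathcal X\to\mathbb R_+$ is *monotone DR-submodular* if $x\le y$ implies $\nabla F(x)\ge\nabla F(y)\ge0$. Such a function is concave along nonnegative directions. For a maximizer $x^*$ over $\mathcal C$, with value $\mathrm{OPT}$, this gives
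$$\mathrm{OPT}-F(x)\le F(x\vee x^*)-F(x)\le\langle\nabla F(x),x^*\rangle. \tag{8}$$
The *error* of a method is now $(1-1/e)\mathrm{OPT}-\mathbb EF(\hat x)$.

### 4.2 Extragradient Continuous Greedy

Set $x_0=0$ and $x_t=x_{t-1}+v_t/N$, so that $x_N\in\mathcal C$. Run Algorithm 2 with
$$c_t(v)=-\int_0^{1/N}e^{(t-1)/N+\tau-1}\,\nabla F(x_{t-1}+\tau v)\,d\tau. \tag{9}$$
To estimate (9), draw $\tau\in[0,1/N]$ with density proportional to $e^\tau$ and query the gradient at $x_{t-1}+\tau v$. Multiply the answer by minus the total weight, and average $b$ independent copies. Integrating over the step removes the usual discretization error of continuous greedy.

**Theorem 4.** *Let $F$ be monotone DR-submodular and let Assumptions 1–3 hold. Suppose $T,Q\ge3$ and $\sigma\ge LD/\sqrt T$. Algorithm 2 with the fields (9), and the parameters of Theorem 3, is a $(T,Q)$-method with error at most $C_0\kappa LD^2\,\Xi$.*

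*Proof.* See Appendix C.

The proximal benchmark $O(\kappa\sigma D/\sqrt T)$ holds for this problem too.

## 5 Lower Bounds

### 5.1 Bounded Variance

**Theorem 5.** *Let $p\in[1,2]$, $L,\sigma,D>0$, and $n\ge C_0(TQ)^9$. For each of the two problems and every $(T,Q)$-method, there is an instance in $\mathbb R^n$ satisfying Assumptions 1–3 on which the error is at least $c_0LD^2\,\Xi$. The set $\mathcal C$ can be taken to be a scaled down-closed $0/1$ polytope.*

*Proof.* See Appendices D and E.

Some lower bound on $n$ is necessary, because polynomially many LMO calls in $n$ can simulate a projection. Theorems 3–5 together determine the minimax error in high dimension.

**Corollary 6.** *Fix $p\in(1,2]$, and let $T,Q\ge3$ and $\sigma\ge LD/\sqrt T$. For both problems, the minimax error over all dimensions is $\Theta(LD^2\Xi)$. Put $T_0=L\sigma^2D^4/\epsilon^3$ and $Q_0=LD^2/\epsilon$. Up to constants depending on $p$, error $\epsilon$ is attainable if and only if*
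$$T\gtrsim\frac{\sigma^2D^2}{\epsilon^2},\qquad Q\gtrsim Q_0,\qquad\Big(\frac T{T_0}\Big)^{2-p}\Big(\frac Q{Q_0}\Big)^{4(p-1)}\gtrsim1.$$

*Proof.* Require each term of $LD^2\Xi$ to be $O(\epsilon)$. Then substitute $1-\theta=(2-p)/p$ and $2\theta=4(p-1)/p$. ∎

For $L=\sigma=D=1$, three consequences follow.

- For every $p<2$, the optimal LMO count $Q=O(\epsilon^{-1})$ forces $T=\Omega(\epsilon^{-3})$.
- The optimal sample count $T=O(\epsilon^{-2})$ requires $Q=\Omega(\epsilon^{-(p^*+2)/4})$, and this order suffices.
- For $T=Q$, the minimax error has order $T^{-\min\{1/2,\,(3p-2)/(p+2)\}}$. The exponent is $1/2$ exactly when $p\ge6/5$, and it tends to $1/3$ as $p\to1$.

For convex minimization these results also hold in Schatten $p$-norms. The lower bound embeds in the diagonal matrices. The upper bound uses only (3) and Clarkson's inequality, which hold for Schatten norms (Ball et al., 1994).

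### 5.2 Bounded Noise in the $\ell_1$ Norm

At $p=1$ the bounds above differ by a logarithm. Moreover, the oracle used for Theorem 5 has rare large errors. The next theorem removes both limitations.

**Theorem 7.** *Let $p=1$ and $0<\epsilon\le c_0\min\{LD^2,\sigma D\}$. The following hold for each of the two problems.*

*(a) Suppose $n\ge(T+Q+LD^2/\epsilon)^{C_0}$ and $T\le c_0L\sigma^2D^4\ln n/\epsilon^3$. Then every $(T,Q)$-method has error at least $\epsilon$ on some instance that satisfies Assumptions 1–3 and has $\|G(x,z)-\nabla F(x)\|_\infty\le\sigma$ for all $x,z$.*

*(b) Under Assumptions 1–3, error $\epsilon$ is attainable with $O(LD^2/\epsilon)$ LMO calls and $O(L\sigma^2D^4\ln(2n)/\epsilon^3)$ stochastic gradients.*

*Proof.* See Appendices D and F.

Thus projection-free methods need $\tilde\Omega(1/\epsilon)$ times as many samples as proximal methods, already in dimension $\mathrm{poly}(1/\epsilon)$.

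The single-sample methods of Mokhtari et al. (2018) attain the optimal exponent. Let $e_t$ be the error of their averaged gradient, with averaging weight $\rho_t$ and step size $\gamma_t$. Inequality (3) gives
$$\mathbb E\|e_t\|_q^2\le(1-\rho_t)\mathbb E\|e_{t-1}\|_q^2+\kappa\rho_t^2\sigma^2+O(L^2D^2\gamma_t^2/\rho_t).$$
This is the recursion behind their $T^{-1/3}$ bounds, with $\kappa\sigma^2$ in place of $\sigma^2$. Their remaining steps use only smoothness and Hölder's inequality.

## 6 Conclusion

We determined the joint sample and LMO complexity of smooth stochastic convex minimization and monotone DR-submodular maximization in $\ell_p$, $1\le p\le2$. Avoiding projections is free in the Euclidean norm and has a polynomial price for every $p<2$. In $\ell_1$, the cubic sample complexity of stochastic conditional gradient methods cannot be improved. We leave open whether bounded noise changes the trade-off for $1<p<2$, and what the largest power of $n$ is for which Theorem 7 holds.

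## Appendix A. Proof of Lemma 1

We first show that
$$\tfrac12\|x+\delta\|^2\le\tfrac12\|x\|^2+\langle J(x),\delta\rangle+2\|x\|^{2-p}\|\delta\|^p+\tfrac12\|\delta\|^2. \tag{10}$$
We may assume $x\neq0$. Clarkson's inequality states that $\|x+\delta\|^p+\|x-\delta\|^p\le2(\|x\|^p+\|\delta\|^p)$. By concavity of $t^{1/p}$, it implies
$$\|x+\delta\|+\|x-\delta\|\le2\|x\|+2\|\delta\|^p/\|x\|^{p-1}.$$
Also $\|x-\delta\|\ge\|x\|-\langle J(x),\delta\rangle/\|x\|$. Therefore
$$\|x\|(\|x+\delta\|-\|x\|)\le\langle J(x),\delta\rangle+2\|x\|^{2-p}\|\delta\|^p.$$
Adding $\frac12(\|x+\delta\|-\|x\|)^2\le\frac12\|\delta\|^2$ gives (10).

For $d,a\ge0$ we have $2d^{2-p}a^p\le d^2/4+16a^2$, as one sees by separating the cases $a\le d/8$ and $a>d/8$. Let $\Phi(y)=\langle c,y\rangle+\frac\beta2\|y-u\|^2$ and $d_k=\|y_{k-1}-u\|$. Apply (10) with $\|\delta\|\le2D\gamma_k$, and take $a=2D\gamma_k^{1/p^*}$. Using the optimality of the LMO answer, we get for every $x\in\mathcal C$
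$$\Phi(y_k)\le\Phi(y_{k-1})+\gamma_k\Big[\langle c+w^k,x-y_{k-1}\rangle+\tfrac\beta4d_k^2+66\beta D^2\gamma_k^\theta\Big].$$
The inner product equals $\langle c,x\rangle+\langle w^k,x-u\rangle-\Phi(y_{k-1})-\frac\beta2d_k^2$, and $\beta d_k=\|w^k\|_*$. Unrolling from $\gamma_1=1$ yields
$$\Phi(y_K)\le\langle c,x\rangle+\langle w,x-u\rangle-\sum_k\alpha_k\frac{\|w^k\|_*^2}{4\beta}+66\beta D^2\sum_k\alpha_k\gamma_k^\theta.$$
Jensen's inequality gives $\sum_k\alpha_k\|w^k\|_*^2\ge\|w\|_*^2$ and $\sum_k\alpha_k\gamma_k^\theta\le(4/K)^\theta$. This proves (6). ∎

## Appendix B. Proof of Lemma 2

Put $d_t=\|v_t-u_t\|$ and $\delta_t=\tilde c_t-\hat c_t$. Apply (6) to the first inner call, with $x=v_t$. Since $\langle\hat w_t,v_t-u_t\rangle\le\|\hat w_t\|_*^2/(4\beta)+\beta d_t^2$, we obtain $\|\hat v_t-u_t\|^2\le2d_t^2+2\eta$. Hence $\|\hat v_t-v_t\|^2\le6d_t^2+4\eta$. Writing $\hat\xi_t,\tilde\xi_t$ for the two estimation errors,
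$$\|\delta_t\|_*^2\le3\Lambda^2(6d_t^2+4\eta)+3\|\hat\xi_t\|_*^2+3\|\tilde\xi_t\|_*^2. \tag{11}$$

Apply (6) to the second inner call, and use $\langle\delta_t,v_t-u_t\rangle\le\beta d_t^2/4+\|\delta_t\|_*^2/\beta$:
$$\langle\tilde c_t,v_t-x\rangle\le\langle w_t-\delta_t,x-u_t\rangle-\frac{\|w_t\|_*^2}{4\beta}-\frac\beta4d_t^2+\frac{\|\delta_t\|_*^2}\beta+\beta\eta.$$
Since $Y_t-Y_{t-1}=w_t-\delta_t$, summing (3) gives
$$\begin{aligned}\sum_t\langle w_t-\delta_t,x-u_t\rangle&\le\langle Y_N,x\rangle-\frac{\Psi(Y_N)}{4\kappa\beta}+\sum_t\frac{\|w_t-\delta_t\|_*^2}{8\beta}\\&\le2\kappa\beta D^2+\sum_t\frac{\|w_t\|_*^2+\|\delta_t\|_*^2}{4\beta}.\end{aligned}$$
Consequently
$$\sum_t\langle\tilde c_t,v_t-x\rangle\le2\kappa\beta D^2+N\beta\eta+\sum_t\Big(\frac{5\|\delta_t\|_*^2}{4\beta}-\frac\beta4d_t^2\Big).$$
Insert (11). As $\beta\ge10\Lambda$, the coefficient of $d_t^2$ is nonpositive, and the new $\eta$ terms sum to at most $N\beta\eta$. Taking expectations proves (7), because $\tilde c_t$ is unbiased given $v_t$. ∎

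## Appendix C. Proof of Theorems 3 and 4

In both cases we bound the error by the left side of (7) at an optimal point $x^*$.

**Convex case.** Let $a_t=2t/(N(N+1))$ and $\Gamma_t=a_1+\dots+a_t$. Then $\Gamma_tx_t=\Gamma_{t-1}x_{t-1}+a_tv_t$ and $\Gamma_N=1$. By convexity at $x_t$,
$$\Gamma_t\big(F(x_t)-F(x^*)\big)-\Gamma_{t-1}\big(F(x_{t-1})-F(x^*)\big)\le a_t\langle\nabla F(x_t),v_t-x^*\rangle.$$
The right side is $\langle c_t(v_t),v_t-x^*\rangle$. Sum over $t$.

**Submodular case.** Let $x(\tau)$, $0\le\tau\le1$, interpolate the iterates linearly. By (8), on the $t$-th segment,
$$\frac d{d\tau}\Big[e^{\tau-1}\big(F(x(\tau))-\mathrm{OPT}\big)\Big]\ge e^{\tau-1}\langle\nabla F(x(\tau)),v_t-x^*\rangle.$$
Integrating and using $F(0)\ge0$ gives
$$(1-1/e)\mathrm{OPT}-F(x_N)\le\sum_t\langle c_t(v_t),v_t-x^*\rangle.$$

**Parameters.** Both fields are $\Lambda$-Lipschitz with $\Lambda=4L/N^2$. In (9), the gradient varies by at most $LD/N$ over the interval of integration. By (4), both estimators therefore satisfy
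$$\nu^2\le\frac{4\kappa(\sigma^2+L^2D^2/N^2)}{N^2b}.$$
For $N\le\min\{T,Q\}/3$, choose
$$b=\Big\lfloor\frac T{2N}\Big\rfloor,\qquad K=\Big\lfloor\frac{Q-1}{2N}\Big\rfloor,\qquad\beta=\frac{40\omega L}{N^2},\qquad\omega=\max\{1,\zeta\}.$$
Both budgets are respected. Lemma 2 bounds the error by a constant times
$$LD^2\Big[\frac{\kappa\omega}{N^2}+\frac{\omega}{N^{1-\theta}Q^\theta}+\frac{\kappa\zeta^2N^2}\omega+\frac\kappa T\Big]. \tag{12}$$

Define $N_*=(\zeta^2Q^\theta)^{-1/(3-\theta)}$. The third term of $\Xi$ is
$$\Xi_3=N_*^{\theta-1}Q^{-\theta}=\zeta^2N_*^2. \tag{13}$$
Put $N_1=\max\{\zeta^{-1/2},N_*\}$ and $N=\max\{1,\lfloor\min\{N_1,Q\}/3\rfloor\}$. The hypothesis on $\sigma$ says $\zeta\ge1/T$. So $N_1\le T$, and the last term in the bracket is at most $\kappa\zeta$.

If $\zeta\ge1$, then $N=1$ and the bracket is $O(\kappa\zeta)$. Otherwise $\omega=1$, and $N$ is within a constant factor of $\min\{N_1,Q\}$. The first three terms are then $O(\kappa(\zeta+Q^{-2}))$, $O(\Xi_3+Q^{-1})$ and $O(\kappa(\zeta+\Xi_3))$, respectively. ∎

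## Appendix D. The Hard Instances

Arrange the coordinates in $m$ rows and $R$ columns, where $m=h^4$ for a large integer $h$. Any further coordinates are fixed at zero. A *transversal* is a set with one coordinate in each row.

Rescaling the variable preserves $LD^2$ and $\sigma D$. We may therefore use the norm $\|x\|=m^{-1/p}\|x\|_p$ and its dual, and take $D=2$. Let
$$\mathcal X=[0,1]^{mR},\qquad\mathcal P=\{x\in\mathcal X:\textstyle\sum_ix_i\le2m\}.$$
Write $x(S)=\sum_{i\in S}x_i$, and call $x(S)/m$ the *mass* of $S$. Set $\Delta=3m/h$.

### D.1 The Constraint

Take an ordered list of pairs $(W,r)$, where $W$ is a transversal and $1\le r\le m$. Call a set *feasible* if, for some listed pair, it has at most $r$ elements outside $W$. Let $\mathcal C$ be the convex hull of the indicators of feasible sets. It is down-closed, lies in $\mathcal P$, and satisfies Assumption 1.

To minimize $\langle c',\cdot\rangle$ over $\mathcal C$, put $c=\max\{-c',0\}$ and
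$$\mathrm{val}(W,r)=\max_{|E|\le r}c(W\cup E).$$
The LMO selects the first listed pair of largest value. It returns the indicator of $W$ together with the $r$ largest coordinates outside $W$, omitting those where $c=0$. Ties follow a fixed order. The answer is determined by the query and the selected pair.

**Lemma 8.** *Let $E$ consist of the $r$ largest coordinates of $c\ge0$, and let $t$ be the smallest value on $E$. Put $f=\min\{c,t\}/t$, with $f=0$ if $t=0$. If*
$$f(W')-f(W\setminus E)\le r-r',$$
*then $\mathrm{val}(W',r')\le\mathrm{val}(W,r)$.*

*Proof.* Let $Z=\sum_i(c_i-t)_+$, whose nonzero terms lie in $E$. Then $\mathrm{val}(W',r')\le Z+t(f(W')+r')$. Also $\mathrm{val}(W,r)\ge c(W\cup E)=Z+t(f(W\setminus E)+r)$. ∎

Note that $f$ takes values in $[0,1]$.

### D.2 The Objectives

Fix $N\ge512$, $\lambda\in[1/N,1]$ and $\tau=1/(32N)$. Let $S_1,\dots,S_N,O$ be disjoint sets, where $O$ is a listed transversal. We call the $S_j$ *groups*. Denote by $y_j$, $o$ and $s$ the masses of $S_j$, of $O$, and of all coordinates. Define $\varphi$ by $\varphi(0)=0$ and
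$$\varphi'(y)=\lambda\min\{1,(Ny-1)_+\}.$$
Let $g(o)=e^{-o}$ on $[0,\tau]$, and $g(o)=e^{-\tau}(1+\tau-o)$ on $[\tau,1]$. Put
$$V=\lambda s-\sum_{j=1}^N\varphi(y_j),\qquad H=e^{-(s-o)}g(o).$$
For an amplitude $A>0$, the two objectives are
$$F_{\rm cvx}=-AV,\qquad F_{\rm sub}=A(1-H+V).$$
When $o\le\tau$, we have $\nabla H=-e^{-s}\nabla s$, which does not depend on $O$.

Call $x$ *stalled* if $o\le\tau$ and the mass outside $S_1\cup\dots\cup S_{\lfloor N/12\rfloor}$ is at most $1/8$.

**Lemma 9.** *(a) $F_{\rm cvx}$ is convex, and $F_{\rm sub}$ is nonnegative and monotone DR-submodular. If $|S_j|\le Mm$ for all $j$, both satisfy Assumption 2 with constant $A(\lambda NM^\theta+R^\theta)$.*

*(b) Suppose every listed $r$ is at most $\tau m$. If, on a random instance of this form, the output is stalled with probability at least $1-1/(16N)$, then the expected error is at least $A\lambda/4$.*

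*Proof.* (a) The function $\varphi$ is convex with $0\le\varphi'\le\lambda$. So $V$ is concave, nonnegative and monotone DR-submodular.

The quantity $m\,\partial_iH$ equals $-e^{-(s-o)}g(o)$ for $i\notin O$, and $e^{-(s-o)}g'(o)$ for $i\in O$. Both expressions are nonpositive. Both are nondecreasing and $1$-Lipschitz in each of the variables $s-o$ and $o$. Since $H\le1$, the function $1-H$ is nonnegative and monotone DR-submodular.

For smoothness, let $\delta=x-x'$ and let $w$ be any vector. Hölder's inequality gives $\|w\|_1/m\le R^{1/p^*}\|w\|$ and $|w(S_j)|/m\le M^{1/p^*}\|w_{S_j}\|$. Therefore
$$|\langle\nabla H(x)-\nabla H(x'),w\rangle|\le\|\delta\|_1\|w\|_1/m^2\le R^\theta\|\delta\|\|w\|,$$
$$|\langle\nabla V(x)-\nabla V(x'),w\rangle|\le\lambda NM^\theta\sum_j\|\delta_{S_j}\|\|w_{S_j}\|\le\lambda NM^\theta\|\delta\|\|w\|.$$
The last step uses Cauchy–Schwarz and $p\le2$.

(b) At the indicator of $O$ we have $V=\lambda$ and $H\le\tau$. Since $\varphi(y)\ge\lambda(y-\frac3{2N})$, a stalled point has $V\le\lambda(\frac18+\frac18)=\lambda/4$. This proves the convex case.

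On $\mathcal C$ we have $s\le1+\tau$. A stalled point of $\mathcal C$ therefore has $1-H=1-e^{-s}\le1-1/e+\tau/e$. Its submodular error is at least
$$A\big[(1-1/e)(\lambda-\tau)-\tau/e-\lambda/4\big]=A\big[(3/4-1/e)\lambda-\tau\big]\ge A\lambda/3.$$
At any other feasible point the error is at least $-\mathrm{OPT}/e\ge-A$. As $1/(16N)\le\lambda/16\le1/16$, the expectation is at least $A\lambda(\frac{15}{48}-\frac1{16})=A\lambda/4$. ∎

In each application, averaging then gives one fixed instance with this error.

We use Hoeffding's inequality and the Chernoff bound $\Pr(X\ge t)\le(e\,\mathbb EX/t)^t$ for sums of independent $[0,1]$ variables. The latter also holds for sums of independent samples drawn without replacement (Hoeffding, 1963, Theorem 4). In particular, a sum of $m$ independent $[0,1]$ variables exceeds its mean by more than $m/h$ with probability at most $e^{-2h^2}$. The same holds for the lower tail.

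## Appendix E. Proof of Theorem 5

**Proposition 10.** *Let $N\ge512$ and $M\ge1$ be integers with $B:=NM\ge32Q$. Suppose that $M=1$ or $N^3M^\theta\ge\zeta^{-2}$. In dimension $128B(1000TBN)^4$, every $(T,Q)$-method has error at least $LD^2/(2064NM^\theta)$ on some instance of each problem.*

*Proof.* **The instance.** Set
$$h=1000TBN,\qquad R=128B,\qquad\lambda=N^{\theta-1},\qquad A=L/(129B^\theta).$$
Independent uniform permutations of the rows' entries split the array into transversals $W_1,\dots,W_R$. Let $S_j=W_{(j-1)M+1}\cup\dots\cup W_{jM}$ and $O=W_{B+1}$. List the pairs $(W_i,r_i)$ for $i=1,\dots,B+1$, where $r_i=(B+2-i)\Delta$. Then $r_1\le\tau m$. Assumption 2 holds by Lemma 9(a).

**The gradient oracle.** Let $\pi=1$ if $M=1$, and $\pi=\min\{1,N/(256T)\}$ otherwise. Draw independently $z\sim\mathrm{Bernoulli}(\pi)$ and $U$ uniform on $[\frac1{2N},\frac1N]$. Let $j$ be the largest index with $y_j>U$. Return $\nabla F(x)$ with its single term $\varphi'(y_j)\nabla y_j$ multiplied by $z/\pi$. If there is no such $j$, return $\nabla F(x)$. Groups after $j$ contribute nothing to the gradient.

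This oracle is unbiased, and it is exact if $\pi=1$. Otherwise, as $\|\nabla y_j\|_*\le M^{1/p^*}$, its variance is at most
$$\frac{A^2\lambda^2M^\theta}\pi\le\frac{L^2T}{N^3M^\theta}\le\sigma^2.$$

**A simulated run.** We run the method against simulated oracles that disclose $W_1,W_2,\dots$ in order. Let $k$ be the number disclosed so far, initially $0$, and let $j_0=\lceil k/M\rceil$.

- On an LMO call, disclose $W_{k+1}$ and answer using only the first $k+1$ pairs.
- On a gradient call with $z=1$, disclose the rest of group $j_0$. Answer by the rule above, using only the first $j_0$ groups and replacing $H$ by $e^{-s}$.
- On a gradient call with $z=0$, disclose nothing. Answer in the same way, but when determining $j$, replace $y_{j_0}$ by its conditional mean $\hat y$ given the history. The answer involves only groups before $j$, and these are fully disclosed.

If $M>1$, stop and declare failure once more than $N/32$ calls have $z=1$. This has probability at most $(e/8)^{N/32}\le1/(32N)$. Until then,
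$$k\le Q+(M-1)N/32\le B/16,\qquad j_0\le N/12.$$

The simulated history depends only on the disclosed transversals and on independent randomness. Given this history, each undisclosed $W_i$ therefore chooses its coordinates independently across rows, uniformly among the $R-k\ge127B$ remaining ones. We now compare the simulated and true answers.

*LMO calls.* Form $E$ and $f$ as in Lemma 8, with $r=r_{k+1}$. For $i>k+1$, the conditional means of $f(W_i)$ and $f(W_{k+1}\setminus E)$ differ by at most $r_1/(R-k)\le m/h$. Suppose that all these sums, for $i\le B+1$, are within $m/h$ of their means. Then
$$f(W_i)-f(W_{k+1}\setminus E)\le\Delta\le r_{k+1}-r_i.$$
By Lemma 8, the true LMO selects one of the first $k+1$ pairs, so the answers agree.

*Gradient calls.* The mass of an undisclosed $W_i$ has conditional mean at most $2/(127B)$. Suppose that all these masses, for $i\le B+1$, are within $1/h$ of their means. Each is then at most $1/(50B)$. Consequently
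$$o\le\tau,\qquad y_j<\tfrac1{2N}\ \text{ for }j>j_0,\qquad|y_{j_0}-\hat y|\le M/h.$$
The answers agree unless $z=0$ and $|U-\hat y|\le M/h$. This event has probability at most $4B/h$.

We impose the same concentration event on the output. The total probability of all exceptions is at most
$$\frac1{32N}+\frac{4TB}h+2(T+Q+1)(B+2)e^{-2h^2}\le\frac1{16N}.$$
Outside them the two runs coincide, so the output lies in $\mathcal C$. Its mass outside $W_1\cup\dots\cup W_{B+1}$ is at most $\tau$. Its mass on the undisclosed members of this list is at most $(B+1)/(50B)$, and $o\le\tau$. The output is thus stalled. Lemma 9(b) gives error at least $A\lambda/4=LD^2/(2064NM^\theta)$. ∎

It remains to obtain the three terms of $\Xi$.

**The term $1/Q$.** Apply Proposition 10 with $M=1$ and $N=512Q$.

**The term $\Xi_3$.** If $1\le N_*\le Q$, take $N=512\lceil N_*\rceil$ and $M=\lceil Q/N_*\rceil$. Then $N^3M^\theta\ge N_*^{3-\theta}Q^\theta=\zeta^{-2}$. Also $NM^\theta\le2048/\Xi_3$ by (13), as required. In this application and the previous one, $B\le2048Q$, so the dimension is $O(T^4Q^9)$.

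If $N_*>Q$, then $\Xi_3\le1/Q$. If $N_*<1$, then $\Xi_3\le\zeta^2$ by (13), and $\Xi_3\le\zeta^{2(1-\theta)/(3-\theta)}$ by (2). Hence $\Xi_3\le\zeta$. In these two cases the term $\Xi_3$ is redundant.

**The term $\zeta$.** In the original $\ell_p$ norm, take $\mathcal C=\{x\in\mathbb R_+^4:\|x\|_1\le D\}$ and $F(x)=ax_i$. Here $i$ is uniform in $\{1,2,3,4\}$ and $a=\sigma/\sqrt{10T}$. The oracle returns $10T\nabla F$ with probability $1/(10T)$, and zero otherwise. Its variance is at most $\sigma^2$.

With probability at least $0.9$, all answers are zero and the output is independent of $i$. Thus $\mathbb EF(\hat x)\le0.35aD$, while $\mathrm{OPT}=aD$. The error is at least $aD/4$, both for maximizing $F$ and for minimizing $-F$.

The largest of the three terms is at least $\Xi/3$, which completes the proof. ∎

## Appendix F. Proof of Theorem 7

### F.1 Part (a)

Use Appendix D with $\theta=0$ and
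$$N=\Big\lfloor\frac{LD^2}{32\epsilon}\Big\rfloor,\quad\lambda=\frac1N,\quad A=\frac L2,\quad h=\Big\lfloor\Big(\frac n{16}\Big)^{1/13}\Big\rfloor,\quad R=16h^9,\quad\rho=h^{-2}.$$
Assumption 2 holds by Lemma 9(a), and $A\lambda/4\ge\epsilon$. Put
$$\delta=\frac{2A\lambda}\sigma\le\frac{32\epsilon}{\sigma D},\qquad b=\Big\lfloor\frac{\ln h}{2\delta^2}\Big\rfloor.$$
For suitable $c_0$ and $C_0$, the hypotheses ensure that
$$N\ge512,\qquad\delta\le\tfrac12,\qquad h\ge\max\{T+Q+1,\,1000N^2\},\qquad1+T/b\le N/12.$$
It suffices to show that the output is stalled with probability at least $1-1/(16N)$.

**The instance.** We build levels $j=1,\dots,N$ in order. At level $j$, each row has $R_j$ unused coordinates, with $R_1=R$. Fresh uniform permutations split the unused coordinates into $R_j$ transversals, called the *cells* of level $j$. Mark each cell independently with probability $\rho$. Let $S_j$ be the union of the marked cells, and declare its coordinates used. Finally, let $O$ be a uniform transversal of the unused coordinates. We regard it as the only cell of level $N+1$, and as marked.

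List all marked cells in order of level. Pair those of level $j$ with $r_j=(N+2-j)\Delta\le\tau m$.

Let $\mathcal E_1$ be the event that every level marks at most $2\rho R$ cells. By the Chernoff bound it fails with probability at most $Ne^{-h}$. In that case we substitute any fixed instance of this form and count a failure. On $\mathcal E_1$, every $R_j$ is at least $(1-\frac1{4h})R$.

**The gradient oracle.** Let $j$ be the largest index with $y_j>1/N$. If there is none, return $\nabla F(x)$. Otherwise draw $z\sim\mathrm{Bernoulli}(\varphi'(y_j)/\lambda)$. Then draw independent signs $\xi_W\in\{\pm1\}$, one for each cell $W$ of level $j$. The sign $\xi_W$ has mean $\delta$ if $z=1$ and $W$ is marked, and mean $0$ otherwise. Return $\nabla F(x)$ with the term $\varphi'(y_j)\nabla y_j$ replaced by
$$\frac\lambda{\delta m}\sum_W\xi_W\mathbf 1_W.$$
This oracle is unbiased. Its error in the dual norm $m\|\cdot\|_\infty$ is always at most $A(\lambda/\delta+\lambda)\le\sigma$.

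For each gradient call and each level, draw both possible sign vectors in advance. We call the one for $z=1$ *biased* and the other *unbiased*.

**Epochs.** A *step* is an oracle call or the final output. It belongs to *epoch* $\ell$ if the number of earlier gradient calls lies in $[(\ell-1)b,\ell b)$. There are at most $N/12$ epochs.

An LMO call in epoch $\ell$ is *normal* if the selected pair has level at most $\ell$. A gradient query or output in epoch $\ell$ is *normal* if $o\le1/h$ and $y_j\le1/h$ for all $j>\ell$. A normal output has mass at most $\tau+(N+1)/h\le1/8$ outside the first $\ell$ groups, so it is stalled. We show that all steps are normal with high probability.

Let $\mathcal G_\ell$ consist of:

- the method's random seed;
- all cells, marks and sign vectors of levels below $\ell$;
- the cells and unbiased sign vectors of level $\ell$;
- the $b$ biased sign vectors of level $\ell$ assigned to the calls of epoch $\ell$.

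Consider a step in epoch $\ell$ all of whose predecessors are normal. Every earlier answer can be reconstructed from $\mathcal G_\ell$ and one extra symbol. For an LMO call, the symbol is the level and index of the selected cell. For a gradient call, it is the pair $(j,z)$. There are at most $h^{12}$ symbols and fewer than $h$ earlier steps.

Replaying the method on every string of symbols therefore gives at most $h^{12h}$ *candidate* queries or outputs, each a function of $\mathcal G_\ell$. The first abnormal step, if it lies in epoch $\ell$, is one of these candidates.

**The marks remain uncertain.** For a cell $W$ of level $\ell$, let $\Lambda_W=\prod(1+\delta\xi_W)$, the product running over the $b$ biased vectors in $\mathcal G_\ell$. This is the likelihood ratio of marked to unmarked. The expectation of $1/\Lambda_W$ is $1$ for a marked cell. For an unmarked cell it is $(1-\delta^2)^{-b}\le e^{2b\delta^2}\le h$.

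Call $W$ *atypical* if $\Lambda_W<h^{-4}$, and *typical* otherwise. By Markov's inequality, a cell is atypical with probability at most $h^{-3}$. Let $\mathcal E_2$ be the event that, at every level, at most a fraction $1/(4h)$ of the cells are atypical. By Markov's inequality again, it fails with probability at most $4N/h^2$.

Given $\mathcal G_\ell$, the marks of level $\ell$ are independent. A typical cell is marked with conditional probability
$$\frac{\rho\Lambda_W}{1-\rho+\rho\Lambda_W}\ge h^{-6}. \tag{14}$$

We now bound the probability that a fixed candidate is abnormal and that $\mathcal E_1\cap\mathcal E_2$ holds. In each estimate we use only those parts of $\mathcal E_1$ and $\mathcal E_2$ that are determined by the data being conditioned on.

**A candidate LMO query.** Form $E$ and $f$ as in Lemma 8, with $r=r_\ell$. For cells $W$ of level $\ell$, put $a(W)=f(W\setminus E)/m\in[0,1]$, and let $\bar a$ be the average of these numbers.

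Let $\chi$ be the fraction of cells with $a(W)\ge\bar a-1/h$. Then $\bar a\le\chi+(1-\chi)(\bar a-1/h)$, which gives $\chi\ge1/(2h)$. At least $R_\ell/(4h)\ge2h^8$ of these cells are typical. By (14), one of them is marked, except with probability $e^{-2h^2}$. Call it $W$.

Next take a cell $W'$ of level $j>\ell$. Condition on the seed and on all data of levels below $j$. The coordinates of $W'$ are then independent across rows, and uniform among the $R_j$ unused ones. So $f(W')/m$ has mean at most
$$\frac{R_\ell}{R_j}\Big(\bar a+\frac{|E|}{mR_\ell}\Big)\le\bar a+\frac1h.$$
By Hoeffding's inequality, $f(W')/m\le\bar a+2/h$, except with probability $e^{-2h^2}$. If this holds for every such $W'$, then
$$f(W')-f(W\setminus E)\le3m/h=\Delta\le r_\ell-r_j.$$
By Lemma 8, no pair of a later level has a larger value than $(W,r_\ell)$. The query is normal.

**A candidate gradient query or output.** Fix the candidate $x\in\mathcal P$ and a level $j>\ell$. Condition on the seed, on all data of lower levels, and on the marks of level $j$. Independently in each row, $S_j$ is a uniform subset of the unused coordinates, of a given size at most $2\rho R$. Thus $x(S_j)$ has mean at most $2m\cdot2\rho R/R_j\le8h^2$. The Chernoff bound gives
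$$\Pr\big(x(S_j)\ge m/h\big)\le(8e/h)^{h^3}\le e^{-2h^2}.$$
The same bound holds for $O$.

**Conclusion.** Each candidate has at most $h^{12}$ exceptional events, each of probability at most $e^{-2h^2}$. The total failure probability is therefore at most
$$Ne^{-h}+\frac{4N}{h^2}+Nh^{12h+12}e^{-2h^2}\le\frac1{16N}.$$
Lemma 9(b) completes the proof of part (a).

### F.2 Part (b)

Run $N$ steps of Frank–Wolfe, or of continuous greedy, with batches of size $b$. By (4), the gradient error $e_t$ satisfies $\mathbb E\|e_t\|_*\le\sigma\sqrt{\kappa/b}$. Let $\mathrm{gap}_t$ denote the distance of $F(x_t)$ from the optimal value. Smoothness, together with convexity or (8), gives
$$\mathrm{gap}_t\le(1-\gamma_t)\,\mathrm{gap}_{t-1}+2\gamma_tD\|e_t\|_*+2LD^2\gamma_t^2.$$
Here $\gamma_t=2/(t+1)$ for Frank–Wolfe and $\gamma_t=1/N$ for continuous greedy. In both cases, unrolling gives error $O(LD^2/N+\sigma D\sqrt{\kappa/b})$. Take $N=\lceil C_0LD^2/\epsilon\rceil$ and $b=\lceil C_0\kappa\sigma^2D^2/\epsilon^2\rceil$. ∎
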